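\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\vx}{\boldsymbol x}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\vz}{\boldsymbol z}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vw}{\boldsymbol w}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\vb}{\boldsymbol b}
\newcommand{\vY}{\boldsymbol Y}
\newcommand{\vA}{\boldsymbol A}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of instance optimality in phase retrieval}
\author{Claude}
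\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia and Xu proved that the phaseless $\ell_p$-minimization decoder, $0<p\le1$, is $(p,p)$- and $(2,p)$-instance optimal and robust to noise whenever $\vx\mapsto|\vA\vx|$ is bi-Lipschitz on sparse vectors of a suitable order. We give a short proof of this theorem, in the real and complex cases, under the same hypothesis and with constants that are no larger. Using Maurey's empirical method, we replace the signal and its reconstruction separately by sparse vectors. This leaves one linear inequality for the error. No block decomposition occurs, and the upper Lipschitz bound is needed only for the columns of $\vA$. We also verify the hypothesis directly for $m=O(k\log(en/k))$ Gaussian measurements.
\end{abstract}

\maketitle

\section{Introduction}

Let $\vx\in\F^n$ be an unknown signal, where $\F\in\{\R,\mathbb C\}$. The set of $s$-sparse vectors and the \emph{best $k$-term approximation error} are
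\[
\Sigma_s:=\{\vz\in\F^n:\|\vz\|_0\le s\},\qquad
\sigma_k(\vx)_q:=\min_{\vz\in\Sigma_k}\|\vx-\vz\|_q .
\]
In the terminology of Cohen, Dahmen and DeVore \cite{CDD}, an encoder $F$ and a decoder $\Delta$ are \emph{$(q_1,q_2)$-instance optimal of order $k$} when
\begin{equation}\label{eq:io}
\|\vx-\Delta(F(\vx))\|_{q_1}\le C\,k^{1/q_1-1/q_2}\,\sigma_k(\vx)_{q_2}
\qquad\text{for all }\vx\in\F^n,
\end{equation}
with $C$ independent of $k$ and $n$. This paper concerns \emph{phase retrieval}, where $F(\vx)=|\vA\vx|$ lists the moduli of the entries of $\vA\vx$ for a matrix $\vA\in\F^{m\times n}$.

\subsection{Linear measurements}
For $F(\vx)=\vA\vx$, the restricted isometry property makes $\ell_1$-minimization instance optimal \cite{CRT,CDD}, and the same is true of $\ell_p$-minimization \cite{FL}. These proofs sort the entries of the error vector, cut it into blocks, and apply the upper isometry bound to each block.

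A second approach rests on Maurey's empirical method \cite{Pisier}, which approximates a vector by a sum of a few randomly drawn coordinate vectors. Oliveira \cite{Oliveira} and Lecu\'e and Mendelson \cite{LM} used it to carry lower bounds on $\|\vA\vx\|_2$ beyond sparse vectors. By \cite[Theorem B]{LM}, a lower bound on sparse vectors and an upper bound on the columns of $\vA$ suffice for exact recovery by $\ell_1$-minimization.

\subsection{Phaseless measurements}
The data $|\vA\vx|$ do not see a global phase, so the left side of \eqref{eq:io} is now measured by
\[
\dist_q(\vx,\vz):=\min_{c\in\F,\ |c|=1}\|\vx-c\vz\|_q,\qquad \dist:=\dist_2 .
\]
For $p\in(0,1]$ and a noise level $\eta\ge0$, the decoder returns any element of
\[
\Delta_{p,\eta}(\vy):=\argmin_{\vz\in\F^n}\big\{\|\vz\|_p:\ \||\vA\vz|-\vy\|_2\le\eta\big\}.
\]

For $\F=\R$ and $p=1$, Gao, Wang and Xu \cite{GWX} derived instance optimality from the strong restricted isometry property of \cite{VX}. Exactly sparse complex signals were treated in \cite{XX21}. Xia and Xu \cite[Theorem 2.3]{XX} then covered all signals, both fields and all $p\in(0,1]$ under a bi-Lipschitz condition.

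There are also results for other decoders. Keriven and Gribonval \cite{KG} minimize the residual over the model set, for a general nonlinear encoder. Chen and Maleki \cite{CM} analyze an efficient thresholding algorithm, which uses $O(k^3)$ real Gaussian measurements up to logarithmic factors.

\subsection{Our contribution}
We give a simpler proof of the theorem of Xia and Xu, stated below as Theorem~\ref{th:main}. Their proof, the only earlier one that we know, follows the block approach. It cuts the signal into blocks of size $k$, and cuts the difference between the reconstruction and a truncated signal into blocks of size $rk$. It then relates the $\ell_p$ and $\ell_2$ sizes of the head and the tail of that difference.

We follow the second approach. The linear argument samples the error vector $\vx-\vz$, where $\vz$ is the reconstruction. This does not carry over, since $|\vA\vx|-|\vA\vz|$ is not a function of $\vx-\vz$. Instead we sample the small entries of $\vx$ and of $\vz$ \emph{separately}. No supports or phases have to be matched, and the result is an inequality, \eqref{eq:pairs}, valid for every pair of vectors. The theorem follows by inserting into it the standard bound on the tail of a minimizer. The proof quotes no recovery result, and it needs less than the stated hypothesis (Remark~\ref{rem:weak}).

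The Gaussian consequence is obtained in \cite{XX} from the sharp condition number estimate of \cite{XXX}. Any absolute bound on the condition number is enough, and we include a direct proof of one. The sharp estimate and the $(2,2)$ results of \cite{XX} are separate statements, which we neither use nor reprove.

\subsection{Organization}
Section~\ref{sec:results} states the results. Section~\ref{sec:proof} contains the whole proof of the main theorem, and Section~\ref{sec:gauss} deals with Gaussian matrices.

\section{Main Results}\label{sec:results}

\begin{defi}[\cite{XX}]
A matrix $\vA\in\F^{m\times n}$ is \emph{phaseless bi-Lipschitz} on $\mathcal X\subset\F^n$, with constants $L,U>0$, if
\begin{equation}\label{eq:bilip}
L\dist(\vx,\vy)\le\||\vA\vx|-|\vA\vy|\|_2\le U\dist(\vx,\vy)
\qquad\text{for all }\vx,\vy\in\mathcal X .
\end{equation}
\end{defi}

For $p\in(0,1]$ we abbreviate
\[
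\alpha:=1/p-1/2\ge1/2,\qquad \kappa:=2^{1/p-1}=2^{\alpha-1/2}\ge1 .
\]

\begin{theorem}\label{th:main}
Let $p\in(0,1]$, $k\in\{1,\dots,n\}$ and $r>0$. Suppose that $\vA\in\F^{m\times n}$ is phaseless bi-Lipschitz on $\Sigma_{(r+4)k}$, with constants satisfying
\begin{equation}\label{eq:r}
L-U\kappa\,(2/r)^{\alpha}>0 .
\end{equation}
Then $\rho:=\kappa\,(1+U/L)(r+2)^{-\alpha}<1$. Moreover, for all $\vx\in\F^n$, all $\ve\in\R^m$ with $\|\ve\|_2\le\eta$, and all $\vz\in\Delta_{p,\eta}(|\vA\vx|+\ve)$,
\begin{align}
\dist_p(\vx,\vz)&\le C_1\,\sigma_k(\vx)_p+D_1\,k^{1/p-1/2}\,\eta,\label{eq:lp}\\
\dist(\vx,\vz)&\le C_2\,\frac{\sigma_k(\vx)_p}{k^{1/p-1/2}}+D_2\,\eta,\label{eq:l2}
\end{align}
where
\[
C_2=\frac{2\rho}{1-\rho},\qquad D_2=\frac{2}{L(1-\rho)},\qquad
C_1=2\kappa^2(1+C_2),\qquad D_1=2\kappa^2D_2 .
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{remark}\label{rem:weak}
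Condition \eqref{eq:r} is used only to get $\rho<1$. The upper bound in \eqref{eq:bilip} is used only to know that each column of $\vA$ has Euclidean norm at most $U$. The estimates therefore remain true under the lower bound in \eqref{eq:bilip} and these two weaker assumptions.
\end{remark}

Call $\vA$ \emph{standard Gaussian} if its entries are independent, with law $\mathcal N(0,1)$ when $\F=\R$ and $\mathcal N(0,1/2)+\mathrm i\,\mathcal N(0,1/2)$ when $\F=\mathbb C$. Below, $C$, $C_0$, $c_0$ and $c_1$ are positive absolute constants.

\begin{theorem}\label{th:gauss}
Let $s\in\{1,\dots,n\}$, and let $\vA\in\F^{m\times n}$ be standard Gaussian with $m\ge Cs\log(en/s)$. With probability at least $1-\exp(-c_0m)$, it is phaseless bi-Lipschitz on $\Sigma_s$ with $L=0.15\sqrt m$ and $U=\sqrt{2m}$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:gauss}.
\end{proof}

Together the two theorems give the following statement. Its case $p=1$ is the $(1,1)$- and $(2,1)$-instance optimality of \cite[Corollary 2.9]{XX}.

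\begin{corollary}
Let $k\in\{1,\dots,n\}$, and let $\vA\in\F^{m\times n}$ be standard Gaussian with $m\ge C_0k\log(en/k)$. With probability at least $1-\exp(-c_0m)$,
\[
\dist_p(\vx,\vz)\le18\kappa^2\sigma_k(\vx)_p
\qquad\text{and}\qquad
\dist(\vx,\vz)\le\frac{8\,\sigma_k(\vx)_p}{k^{1/p-1/2}}
\]
for all $p\in(0,1]$, all $\vx\in\F^n$ and all $\vz\in\Delta_{p,0}(|\vA\vx|)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:gauss} with $s=\min\{204k,n\}$, and take $r=200$. Since $U/L<10$ and $\kappa\,100^{-\alpha}\le1/10$, condition \eqref{eq:r} holds for every $p$. Theorem~\ref{th:main} applies with $\rho\le11/\sqrt{202}<4/5$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We need one lemma, a form of Maurey's approximation. It is proved after the theorem.

\begin{lem}\label{lem:sparse}
Let $k,t\ge1$ be integers, and let each column of $\vA$ have Euclidean norm at most $U$. For every $L>0$ and $\vw\in\F^n$ there is $\vw'\in\Sigma_{k+t}$ with
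\[
L\|\vw-\vw'\|_2+\|\vA(\vw-\vw')\|_2\le(L+U)\,t^{-\alpha}\,\sigma_k(\vw)_p .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:r} and $2\alpha\ge1$,
\[
\kappa\Big(1+\frac UL\Big)<\kappa+\Big(\frac r2\Big)^{\alpha}
\le\frac{2^\alpha+r^\alpha}{\sqrt2}
\le\big(2^{2\alpha}+r^{2\alpha}\big)^{1/2}\le(r+2)^\alpha ,
\]
so $\rho<1$. Comparing a coordinate vector with $\boldsymbol0$ in \eqref{eq:bilip} shows that the columns of $\vA$ have norm at most $U$. Put $t:=\lceil(r+2)k\rceil$, so that $k+t\le(r+4)k$.

\smallskip
\textbf{Step 1: An inequality for all pairs.}
Given any $\vx,\vz\in\F^n$, take $\vx',\vz'\in\Sigma_{k+t}$ from Lemma~\ref{lem:sparse}. The triangle inequality and the lower bound in \eqref{eq:bilip} give
\begin{align*}
L\dist(\vx,\vz)&\le L\dist(\vx',\vz')+L\|\vx-\vx'\|_2+L\|\vz-\vz'\|_2,\\
L\dist(\vx',\vz')&\le\||\vA\vx|-|\vA\vz|\|_2+\|\vA(\vx-\vx')\|_2+\|\vA(\vz-\vz')\|_2 .
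\end{align*}
Add the two lines and divide by $L$. As $(1+U/L)t^{-\alpha}\le\rho/(\kappa k^\alpha)$, we get
\begin{equation}\label{eq:pairs}
\dist(\vx,\vz)\le\frac1L\||\vA\vx|-|\vA\vz|\|_2
+\frac{\rho}{\kappa k^\alpha}\big(\sigma_k(\vx)_p+\sigma_k(\vz)_p\big).
\end{equation}

\smallskip
\textbf{Step 2: Apply it to a minimizer.}
Let $\vz\in\Delta_{p,\eta}(|\vA\vx|+\ve)$. Since $\vx$ is feasible, $\|\vz\|_p\le\|\vx\|_p$ and $\||\vA\vx|-|\vA\vz|\|_2\le2\eta$. After multiplying $\vz$ by a unimodular constant, we have $\dist(\vx,\vz)=\|\vx-\vz\|_2$. Let $T$ index $k$ entries of $\vx$ of largest modulus, and set
\[
\sigma:=\sigma_k(\vx)_p=\|\vx_{T^c}\|_p,\qquad d:=k^\alpha\|\vx-\vz\|_2 .
\]
H\"older's inequality gives $\|(\vx-\vz)_T\|_p\le d$. Since $\|\cdot\|_p^p$ is subadditive,
\begin{equation}\label{eq:tail}
\|\vz_{T^c}\|_p^p\le\sigma^p+\|\vx_T\|_p^p-\|\vz_T\|_p^p
\le\sigma^p+d^p\le\kappa^p(\sigma+d)^p,
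\end{equation}
the last step by concavity. Thus $\sigma_k(\vz)_p\le\kappa(\sigma+d)$, and \eqref{eq:pairs} yields
\[
d\le2k^\alpha\eta/L+\rho\,(2\sigma+d).
\]
Solving for $d$ gives $d\le C_2\sigma+D_2k^\alpha\eta$, which is \eqref{eq:l2}. By \eqref{eq:tail} again,
\[
\|\vx-\vz\|_p^p\le d^p+\sigma^p+\|\vz_{T^c}\|_p^p\le2\kappa^p(\sigma+d)^p .
\]
Hence $\dist_p(\vx,\vz)\le2\kappa^2(\sigma+d)$, and \eqref{eq:lp} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
If $\vw\in\Sigma_{k+t}$, take $\vw'=\vw$. Otherwise rescale so that $\sigma_k(\vw)_p^p=t$. The required bound is then $(L+U)\sqrt t$.

Form $\vu$ from $\vw$ by setting to zero $k$ entries of largest modulus, and then all remaining entries of modulus greater than $1$, say $j$ of them. Then
\[
\|\vu\|_1\le\|\vu\|_p^p\le t-j=:\ell .
\]
Here $\ell\ge1$, since $\ell=0$ would force $\vw\in\Sigma_{k+t}$. Let $\vb_1,\dots,\vb_n$ be the coordinate vectors. Draw $\vY_1,\dots,\vY_\ell$ independently, each equal to $(u_i/|u_i|)\vb_i$ with probability $|u_i|/\ell$ (for $u_i\ne0$), and to $\boldsymbol0$ with the remaining probability. Put
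\[
\vw':=\vw-\vu+\vY_1+\dots+\vY_\ell .
\]
This vector has at most $k+j+\ell=k+t$ nonzero entries. As $\E\vY_\nu=\vu/\ell$, the difference $\vw'-\vw=\sum_\nu(\vY_\nu-\E\vY_\nu)$ is a sum of independent centered vectors. Therefore
\[
\E\|\vw-\vw'\|_2^2\le\ell\,\E\|\vY_1\|_2^2\le t,\qquad
\E\|\vA(\vw-\vw')\|_2^2\le\ell\,\E\|\vA\vY_1\|_2^2\le tU^2 .
\]
So $L\|\vw-\vw'\|_2+\|\vA(\vw-\vw')\|_2$ has mean at most $(L+U)\sqrt t$, and some outcome is no larger than the mean.
\end{proof}

The proof is now complete. The two remarks below record its sources and compare the constants.

\begin{remark}
The sampling in Lemma~\ref{lem:sparse} is Maurey's \cite{Pisier}. Setting the large entries aside first is a known way of adapting it to $p<1$; compare \cite{WPGY}. Measuring the distance to the model set in the signal and in the measurements at once, as in Step 1, appears in \cite[Theorem 1]{KG}. Inequality \eqref{eq:tail} is the usual cone estimate \cite{CRT,FL}, which \cite{XX} uses too.
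\end{remark}

\begin{remark}
Leaving aside the trivial case $n=1$, our constants are at most the explicit constants $C_1',C_2',D_1',D_2'$ of \cite[Section 3]{XX}. Put $\beta=U/L$, $a=(r/2)^\alpha/\kappa$ and $R=(r+2)^\alpha/\kappa$. Then $1\le\beta<a$, $\rho=(1+\beta)/R$ and $R\ge\sqrt{2+2a^2}\ge1+a$. In this notation the formulas of \cite{XX} give
\[
C_2'=\frac{(a+2^{-\alpha})(1+\beta)}{a-\beta},\qquad
D_2'=\frac{2(1+a)}{L(a-\beta)},\qquad
D_1'=\frac{2\kappa^2Ra}{L(a-\beta)},
\]
and $C_1'\ge2\kappa^2(1+C_2')$. From $R\ge1+a$ we get $D_2\le D_2'$. The other three comparisons follow from $R-1-\beta\ge2(a-\beta)/a$, that is, from
\[
R-1-a\ge(a-\beta)(2-a)/a .
\]
This is clear for $a\ge2$. For $a<2$, recall that \eqref{eq:bilip} on $\F^2$ forces $U/L\ge\sqrt{\pi/(\pi-2)}>1.6$ \cite[Theorem 2.2]{XXX}. Applied to two columns of $\vA$, this gives $1.6<\beta<a<2$. The left side then exceeds $0.06$, while the right side is at most $0.025$.
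\end{remark}

\section{Proof of Theorem \ref{th:gauss}}\label{sec:gauss}

We bound the intensities $|\vA\vx|^2$ in $\ell_1$, as in \cite{CSV,EM,XX21}, and return to amplitudes by the Cauchy--Schwarz inequality. Fix $\varepsilon=1/50$. Two textbook facts are used \cite[Corollaries 2.8.3 and 4.2.13]{Ver}. First, an average of $m$ independent variables, whose subexponential norms are bounded by an absolute constant, lies within $\varepsilon$ of its mean with probability at least $1-2\exp(-c_1m)$. Second, the unit sphere of $\R^N$ has an $\varepsilon$-net with at most $(1+2/\varepsilon)^N$ points.

\begin{proof}[Proof of Theorem \ref{th:gauss}]
Define
\[
Q(\vu,\vv):=\frac1m\sum_{j=1}^m\Big|\re\Big((\vA\vu)_j\overline{(\vA\vv)_j}\Big)\Big|,
\qquad q(\vu,\vv):=\E\,Q(\vu,\vv).
\]
Both are seminorms over $\R$ in each variable. The $j$th summand is at most $(|(\vA\vu)_j|^2+|(\vA\vv)_j|^2)/2$. For unit vectors it therefore has mean at most $1$ and bounded subexponential norm.

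\smallskip
\textbf{Step 1: The mean.}
Let $\vu,\vv$ be unit vectors with $\tau:=\langle\vu,\vv\rangle\in\R$. Each summand has the law of
\[
\big|\tau|g|^2+\sqrt{1-\tau^2}\,\re(g'\bar g)\big|,
\]
where $g,g'$ are independent standard Gaussians in $\F$. Average over the sign of $g'$, using $|a+b|+|a-b|=2\max\{|a|,|b|\}$ for real $a,b$. Since $\E|\re(g'\bar g)|$ equals $2/\pi$ over $\R$ and $1/2$ over $\mathbb C$,
\[
q(\vu,\vv)\ge\max\big\{|\tau|,\tfrac12\sqrt{1-\tau^2}\big\}\ge1/\sqrt5>0.44 .
\]

\smallskip
\textbf{Step 2: Uniform concentration.}
In each coordinate subspace $V$ of dimension $\min\{2s,n\}$, choose an $\varepsilon$-net of the unit sphere with at most $101^{4s}$ points. At most $(en/s)^{2s}101^{8s}$ pairs of points come from a common net. If $C$ is large, then with probability at least $1-\exp(-c_0m)$ we have $|Q-q|\le\varepsilon$ at all these pairs. We work on this event.

Fix $V$, and let $M$ be the maximum of $Q$ over pairs of unit vectors in $V$. Moving such a pair to the net changes $Q$ by at most $2\varepsilon M$ and $q$ by at most $2\varepsilon$. Hence $M\le1+\varepsilon+2\varepsilon M$, so $M\le2$, and $|Q-q|\le7\varepsilon=0.14$ at all unit pairs in $V$. By homogeneity and Step 1, all $\vu,\vv\in V$ satisfy
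\begin{equation}\label{eq:Q}
\begin{aligned}
\|\vA\vu\|_2^2=mQ(\vu,\vu)&\le2m\|\vu\|_2^2,\\
Q(\vu,\vv)&\ge0.3\|\vu\|_2\|\vv\|_2\quad\text{if }\langle\vu,\vv\rangle\in\R .
\end{aligned}
\end{equation}

\smallskip
\textbf{Step 3: From intensities to amplitudes.}
Let $\vx,\vy\in\Sigma_s$, not both zero. They lie in a common $V$. Choose the phase of $\vy$ so that $\langle\vx,\vy\rangle\ge0$, and put $\vu=\vx-\vy$ and $\vv=\vx+\vy$. Then $\langle\vu,\vv\rangle$ is real, $\|\vu\|_2=\dist(\vx,\vy)$, and $0<\|\vx\|_2+\|\vy\|_2\le\sqrt2\|\vv\|_2$.

The upper bound follows from \eqref{eq:Q} and $\||\vA\vx|-|\vA\vy|\|_2\le\|\vA\vu\|_2$. For the lower bound, \eqref{eq:Q} and the Cauchy--Schwarz inequality give
\begin{align*}
0.3\,m\|\vu\|_2\|\vv\|_2\le mQ(\vu,\vv)
&=\sum_{j=1}^m\big||(\vA\vx)_j|^2-|(\vA\vy)_j|^2\big|\\
&\le\||\vA\vx|-|\vA\vy|\|_2\,\big(\|\vA\vx\|_2+\|\vA\vy\|_2\big)\\
&\le2\sqrt m\,\|\vv\|_2\,\||\vA\vx|-|\vA\vy|\|_2 .
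\end{align*}
Dividing by $2\sqrt m\,\|\vv\|_2$ finishes the proof.
\end{proof}

\end{document}
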